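\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\oG}{\overline G}
\DeclareMathOperator{\dive}{div}

\title{Sharp Thresholds and Coexistence of Defects\\ in a Weakly Anchored Two-Dimensional Liquid Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ginzburg--Landau model of a planar nematic with core size $\eps$, weakly anchored with strength $\lambda$ to a boundary datum of degree $D$. For $\lambda=K\eps^{-\alpha}$, Alama, Bronsard and Galv\~ao-Sousa showed that the defects leave the boundary as $\alpha$ crosses $\frac12$. At $\alpha=\frac12$ they decided only the cases of small and large $K$. We determine the minimal energy up to $o(1)$, and characterize the number and position of the defects of each kind, as $\eps\to0$ and $\lambda\to\infty$ at arbitrary rates. This gives the optimal thresholds for $K$. Around a circular droplet we prove that for every $D\ge2$ there is a nonempty window of values of $K$ in which minimizers have both interior and boundary defects. We compute this window exactly for homeotropic anchoring, $D=2$.
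\end{abstract}

\section{Introduction}

This paper concerns the competition between interior and boundary defects in a planar nematic liquid crystal with weak anchoring. We use the model of Alama, Bronsard and Galv\~ao-Sousa \cite{ABG}. The Q-tensor is represented by a complex order parameter $u$, whose phase is twice the director angle, and the energy is
\[
E_{\eps,\lambda}(u)=\int_\Omega\Big(\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2}\Big)dx+\frac\lambda2\int_\Gamma|u-g|^2\,ds .
\]
Here $\Gamma$ is a component of $\partial\Omega$ and $g:\Gamma\to S^1$ has degree $D\ge1$. The boundary and $g$ are of class $C^2$. We treat the three geometries of \cite{ABG}.

\smallskip
\noindent\textbf{Problem I:} $\Omega$ is bounded and simply connected, and $\Gamma=\partial\Omega$.

\noindent\textbf{Problem II:} $\Omega=\Omega_1\setminus\overline{\Omega_0}$ is annular, $\Gamma=\partial\Omega_0$, and $u=1$ is imposed on $\partial\Omega_1$.

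\noindent\textbf{Problem III:} $\Omega=\R^2\setminus\overline{\Omega_0}$ with $\Omega_0$ bounded and simply connected, and $\Gamma=\partial\Omega_0$.
\smallskip

The main theorem of \cite{ABG} concerns $\lambda=K\eps^{-\alpha}$ with $0<\alpha\le1$. Minimizers develop $D$ vortices, which lie on $\Gamma$ if $\alpha<\frac12$ and in $\Omega$ if $\alpha>\frac12$. For $\alpha=\frac12$ there are unspecified constants $K_0$, $K_1$ such that they lie on $\Gamma$ if $K<K_0$ and in $\Omega$ if $K>K_1$. The last assertion rests on a second order energy expansion, whose proof is omitted there and whose boundary core constant is not identified. This leaves open the best values of $K_0$ and $K_1$, whether they coincide, and what happens between them. We answer these questions, and we remove the power law assumption on $\lambda$.

Let $a=\{a_1,\dots,a_D\}$ be distinct points of $\Omega\cup\Gamma$. Put $m_k=1$ if $a_k\in\Omega$ and $m_k=2$ if $a_k\in\Gamma$. Let $\cA(a)$ be the class of maps $v:\Omega\to S^1$ which equal $g$ on $\Gamma$ (and $1$ on $\partial\Omega_1$), have finite Dirichlet energy away from $a$, and have near each $a_k$ the form
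\[
v=\exp i\big(\pm m_k\arg(x-a_k)+\psi_k\big),\qquad \psi_k\in H^1 .
\]
The sign is $+$ in Problem I and $-$ in Problems II and III. Define
\begin{gather*}
W(v)=\lim_{\rho\to0}\Big(\frac12\int_{\Omega\setminus\bigcup_k B_\rho(a_k)}|\nabla v|^2-\pi\sum_km_k\ln\frac1\rho\Big),\\
w_J=\inf\big\{W(v):\ v\in\cA(a),\ \#(a\cap\Gamma)=J\big\},\qquad J=0,\dots,D .
\end{gather*}
Let $\gamma$ be the constant of Bethuel, Brezis and H\'elein \cite[Chapter IX]{BBH}: the least Ginzburg--Landau energy in the unit disc with boundary value $e^{i\theta}$ is $\pi\ln\frac1\eps+\gamma+o(1)$. Set
\[
\cI(\eps)=\pi\ln\frac1\eps+\gamma,\qquad \cB(\lambda)=2\pi\ln\frac{e\lambda}2,\qquad
\kappa(\eps,\lambda)=\frac{e^{2-\gamma/\pi}}4\,\lambda^2\eps ,
\]
so that $\cB(\lambda)-\cI(\eps)=\pi\ln\kappa(\eps,\lambda)$.

\begin{theorem}\label{main}
In each of Problems I, II, III the numbers $w_J$ are finite. The following statements hold as $\eps\to0$ and $\lambda\to\infty$, with no relation assumed between the two.
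\begin{enumerate}
\item[(a)] $\displaystyle \min E_{\eps,\lambda}=\min_{0\le J\le D}\big\{(D-J)\,\cI(\eps)+J\,\cB(\lambda)+w_J\big\}+o(1).$
\item[(b)] Let $u_n$ minimize $E_{\eps_n,\lambda_n}$, and let $\kappa(\eps_n,\lambda_n)\to\kappa\in[0,\infty]$. There is a set $a$ such that a subsequence converges strongly in $H^1_{loc}(\overline\Omega\setminus a)$ to a harmonic map $u_*\in\cA(a)$. The number $J=\#(a\cap\Gamma)$ minimizes $w_J+\pi J\ln\kappa$ (meaning $J=D$ if $\kappa=0$ and $J=0$ if $\kappa=\infty$), and $W(u_*)=w_J$. Moreover $|u_n|\to1$ uniformly near $a\cap\Gamma$.
\item[(c)] Define $0<\kappa_-\le\kappa_+<\infty$ by
\[
\pi\ln\kappa_-=\min_{J<D}\frac{w_J-w_D}{D-J},\qquad \pi\ln\kappa_+=\max_{J>0}\frac{w_0-w_J}{J}.
\]
Then $J=D$ if $\kappa<\kappa_-$, $\ 0<J<D$ if $\kappa_-<\kappa<\kappa_+$, and $J=0$ if $\kappa>\kappa_+$. Apart from at most $D$ transition values, $\kappa$ determines $J$, and $J$ is nonincreasing in $\kappa$.
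\end{enumerate}
\end{theorem}

In particular the optimal constants in \cite{ABG} are
\[
K_0=2e^{\frac\gamma{2\pi}-1}\sqrt{\kappa_-},\qquad K_1=2e^{\frac\gamma{2\pi}-1}\sqrt{\kappa_+}.
\]
They coincide if $D=1$. The bound of $D$ transitions is sharp: Proposition~\ref{stairs} gives data for which the vortices leave the boundary one at a time, at arbitrarily well separated values of $K$.

The proof is variational. We adapt the ball construction of Jerrard \cite{J} and Sandier \cite{Sa}, in Jerrard's form, by letting interior discs grow like $s^2$ while boundary half-discs grow like $s$. When $\lambda\simeq\eps^{-1/2}$ the two kinds of vortex then gain energy at the same rate and can be counted together. The boundary core is evaluated by a calibration, after the monotonicity trick of Struwe \cite{St} has removed the zeros of $u$ from it. The passage to the second order follows the pattern known for interior vortices \cite{BBH,AP,MRV}. All other rates of $\lambda$ are reduced to the critical one by monotonicity.

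\paragraph{A circular droplet.}
Homeotropic anchoring on a circular droplet is Problem III with $\Gamma$ the unit circle and $g=e^{2i\theta}$. We treat all degrees, and the disc along with its exterior.

\begin{theorem}\label{droplet}
Let $g=e^{iD\theta}$ on the unit circle $\Gamma$. Let $\Omega$ be the exterior of $\Gamma$ (the droplet) or its interior (the disc). The vortices in Theorem~\ref{main}(b) are as follows.
\begin{enumerate}
\item[(1)] If $\kappa<\kappa_-$ they form a regular $D$-gon on $\Gamma$. If $\kappa>\kappa_+$ they form a regular $D$-gon centered at $0$, of radius $\big(\frac{3D+1}{D+1}\big)^{1/(2D)}$ for the droplet and $\big(\frac{D-1}{3D-1}\big)^{1/(2D)}$ for the disc.
\item[(2)] If $D=1$, then $\kappa_\pm=4$ for the droplet and $\kappa_\pm=1$ for the disc.
\item[(3)] For every $D\ge2$ the window of coexistence is nonempty. Put $b=D+1$ for the droplet, $b=D-1$ for the disc, and $\kappa_c=(D+\frac b2)(1+\frac{2D}b)^{b/(2D)}$. Then
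\[
0.93<\frac{\kappa_-}{\kappa_c}<1<\frac{\kappa_+}{\kappa_c}<1.06\quad\text{(droplet)},\qquad
0.82<\frac{\kappa_-}{\kappa_c}<1<\frac{\kappa_+}{\kappa_c}<1.12\quad\text{(disc)}.
\]
\item[(4)] If $D=2$, then $\kappa_+=\kappa_c^2/\kappa_-$, with $\kappa_-=2^{17}(5+\sqrt5)^{-5}$ for the droplet and $\kappa_-=2^43^65^{-5}$ for the disc. In the window one vortex lies on $\Gamma$. The other lies on the opposite ray, at distance $\sqrt5-1$ from the origin for the droplet and $\frac23$ for the disc.
\end{enumerate}
\end{theorem}

So the two half-degree defects of a homeotropic droplet do not detach together. The first leaves at $\kappa_-\approx6.6069$ and the second at $\kappa_+\approx6.6085$.

That the regular polygon minimizes the renormalized energy of $D$ interior vortices in the disc is a recent theorem of Han and Majumdar \cite{HM}. We apply their two determinant inequalities to the exterior domain and to mixed configurations. The droplet radii $\sqrt2$ for $D=1$ and $(7/3)^{1/4}$ for $D=2$ are known in the physics literature \cite{PLL,FY}.

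\begin{remark}
The arXiv version of \cite{ABG} gives $2$ and $2^{1/4}$ for these two radii. Its general formula for the renormalized energy of interior vortices agrees with ours, and the difference arises only in the final minimization.
\end{remark}

\begin{remark}
For $D\ge3$, Lemma~\ref{formula} reduces the transitions inside the window of Theorem~\ref{droplet} to an explicit finite-dimensional maximization. We have not determined which intermediate values of $J$ occur for these symmetric data.
\end{remark}

\paragraph{Micromagnetics and other anchoring conditions.}
Boundary vortices were first analyzed in thin ferromagnetic films, by Moser \cite{Mo} and Kurzke \cite{Ku}. Their profile is the Peierls--Nabarro solution \cite{To,CSM}, and after a change of variables $\cB(\lambda)$ is the core energy found for that model in \cite{Ku,IK}. Ignat and Kurzke \cite{IK} prove a second order $\Gamma$-convergence result when interior vortices are infinitely more expensive than boundary ones on the logarithmic scale, and they propose the case where both are present as an extension. Lemma~\ref{upper} and Proposition~\ref{liminf} treat that case for the present energy. Oblique and tangential weak anchoring are studied in \cite{ABGo,ABvB}, and higher dimensions in \cite{BPW}.

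\section{Reduction to a bounded domain}

Let $G$ be a bounded $C^2$ domain, and let $g\in C^1(\partial G;S^1)$ have total degree $D\ge1$ for the boundary orientation. Given continuous weights $p:\oG\to(0,\infty]$ and $q:\partial G\to(0,\infty]$, we write from now on
\begin{equation}\label{weighted}
E_{\eps,\lambda}(u)=\int_G\Big(\frac12|\nabla u|^2+p\,\frac{(1-|u|^2)^2}{4\eps^2}\Big)+\frac\lambda2\int_{\partial G}q\,|u-g|^2,\qquad u\in H^1(G;\C),
\end{equation}
with the convention $\infty\cdot0=0$.

Problem I is the case $p=q=1$. In Problem II we take $q=\infty$ and $g=1$ on $\partial\Omega_1$, and conjugate $u$ and $g$ to make the total degree positive. In Problem III we may assume $0\in\Omega_0$. Inversion in the unit circle maps $\Omega\cup\{\infty\}$ onto a bounded domain $G$ and gives \eqref{weighted} with $p=|x|^{-4}$ and $q=|x|^{-2}$, since a point is removable for $H^1$. In all cases minimizers exist by the direct method, and $|u|\le1$ by truncation. In \cite{ABG} the competitors in Problem III are also required to have a limit at infinity. Finite energy solutions have one \cite[Section 2]{ABG}, so the minimizers are the same.

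We attach local data $(m,z,\chi)$ to each point $x_0\in\oG$. If $x_0\in G$, then $m=1$, $z=x-x_0$ and $\chi=0$. If $x_0\in\partial G$, then $m=2$, and $z$ is a conformal map of a neighborhood of $x_0$ in $G$ onto a half-disc in $\{\operatorname{Im}z>0\}$, with $z(x_0)=0$ and $|z'(x_0)|=1$. By Kellogg's theorem it is a $C^{1,1/2}$ diffeomorphism up to $\partial G$. In this case $\chi$ is a Lipschitz function with $e^{i\chi}=g$ on $\partial G$ near $x_0$. We write $\theta=\arg z$ and $\omega_r(x_0)=\{|z|<r\}$.

Define $\cA(a)$ and $W$ on $G$ as before, with the sign $+$ and with $a\subset\oG$. A count of degrees shows that $\cA(a)\neq\emptyset$. An $H^{1/2}$ function with values in $2\pi\mathbb Z$ is constant, so the local form of $v\in\cA(a)$ may be rewritten as
\[
v=e^{i(m_k\theta+\chi+\psi_k)},\qquad \psi_k\in H^1,\quad \psi_k=0\text{ on }\partial G .
\]
The integral of $\partial_\theta\psi_k$ over each arc $|z|=r$ vanishes. Hence, for all small $r_k>0$,
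\begin{equation}\label{Wsplit}
W(v)=\frac12\int_{G\setminus\bigcup\omega_{r_k}(a_k)}|\nabla v|^2+\pi\sum_km_k\ln r_k
+\sum_k\int_{\omega_{r_k}(a_k)}\Big(m_k\nabla\theta\cdot\nabla\chi+\frac12|\nabla(\chi+\psi_k)|^2\Big).
\end{equation}
Thus $W(v)$ is finite, and is continuous under $H^1$ perturbations of the phase. The last sum tends to $0$ with the $r_k$. As in \cite{LR}, the weights modify the renormalized energy to
\[
W_{p,q}(v)=W(v)+\frac\pi2\sum_{a_k\in G}\ln p(a_k)+2\pi\sum_{a_k\in\partial G}\ln q(a_k).
\]
In the three problems this is infinite exactly when a vortex lies on $\partial\Omega_1$ or at the image of $\infty$. Otherwise it equals the $W$ of the introduction. For Problem III this holds because inversion takes a disc of radius $\rho$ to a disc of radius $\rho|a_k|^2(1+o(1))$ around $a_k$.

\section{Vortex balls}

In this section $\cE_\delta$ denotes \eqref{weighted} with $p=q=1$, $\eps=\delta^2$ and $\lambda=1/\delta$. Let $u\in C^\infty(\oG;\C)$ satisfy $f:=|u|\le1$, and put $j(u)=u\times\nabla u$. Introduce the measures
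\[
\mathfrak n=\Big(\frac12|\nabla f|^2+\frac{(1-f^2)^2}{4\delta^4}\Big)dx+\frac{|u-g|^2}{2\delta}\,ds|_{\partial G},\qquad
\nu=\frac{|j(u)|^2}{2f^2}\,dx+\frac12\mathfrak n .
\]
With $N=\mathfrak n(\oG)$ we have $\cE_\delta(u)=\nu(\oG)+N/2$.

Near $\partial G$ we use the coordinates $(t,y)$, where $y$ is the distance to $\partial G$ and $t$ is the arclength parameter of the nearest boundary point. They are isometric up to a factor $1+O(y)$. A \emph{cell} of radius $r$ is either a closed disc contained in $G$ or a half-disc $\{(t-t_0)^2+y^2\le r^2,\ y\ge0\}$.

\begin{proposition}\label{balls}
Let $\eta=1/(D+2)$. There are $s_0\in(0,\frac12)$ and $C$, depending only on $G$ and $g$, with the following property. Suppose $\cE_\delta(u)\le2\pi D\ln\frac1\delta+C_0$, and $\delta$ is small in terms of $G$, $g$, $C_0$. Then there is an increasing family of sets $U_s$, $\delta^\eta\le s\le s_0$, such that
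\begin{equation}\label{outside}
\nu(\oG\setminus U_s)\le\cE_\delta(u)-2\pi D\ln\frac s\delta+C .
\end{equation}
Each $U_s$ is a union of at most $D$ cells. Each of these contains a cell of $U_{\delta^\eta}$, and is a disc of radius at most $Cs^2$ or a half-disc of radius at most $Cs$.
\end{proposition}

Taking $s=s_0$ and using truncation and density, we obtain for small $\delta$
\begin{equation}\label{rough}
\min_{H^1(G;\C)}\cE_\delta\ge2\pi D\ln\frac1\delta-C .
\end{equation}

For the proof, let
\[
S=\{x\in\oG:\ f\le\tfrac12\}\cup\{x\in\partial G:\ |u-g|\ge\tfrac12\}.
\]
A cell $B$ whose relative boundary in $\oG$ misses $S$ has a degree $d(B)$. For a disc it is the usual one. For a half-disc it is the degree of the loop which equals $u/|u|$ on the arc and $g$ on the flat side, the two being joined at the corners by the shorter arcs of $S^1$. This degree is additive. If disjoint cells contain $S$ in their relative interiors, their degrees sum to $D$. Put
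\[
\sigma(s)=s(s+\delta),\qquad \Lambda(s)=\int_0^s\frac{2\pi\,d\tau}{\tau+C_1(\delta+\tau^2)} .
\]
Then $\Lambda(s)/s$ is nonincreasing and at most $2\pi/(C_1\delta)$. Also $\Lambda(s)\ge2\pi\ln(s/\delta)-C$ for $s\le1$.

\begin{lemma}\label{slice}
Let $C_1$ be large and $s_0$ small. For $s$ in a subinterval of $(0,s_0]$, let $B_s$ be concentric cells of degree $d\ne0$ whose relative boundaries miss $S$. Suppose that their radii are $r=|d|\sigma(s)$ in the case of discs and $r=|d|s$ in the case of half-discs, with $r\le(D+1)s_0$. Then $\frac d{ds}\nu(B_s)\ge|d|\Lambda'(s)$.
\end{lemma}

\begin{proof}
Let $\nu_r$ be the derivative of $\nu(B_s)$ with respect to the radius. Let $f_0\ge\frac12$ be the minimum of $f$ on the arc or circle, and let $\Theta$ be the increment of the phase of $u$ along it.

Consider a half-disc, and let $h$ be the sum of the values of $|u-g|$ at its two corners. Then $|\Theta-2\pi d|\le C(r+h)$. Also $|\Theta|\ge\pi$, since the angle between $u$ and $g$ at a corner is at most $\pi/6$. If $r\ge\delta^2$, the one-dimensional Sobolev inequality on an interval of length $\delta^2$ gives
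\[
\nu_r\ge\frac{f_0^2\Theta^2}{2\pi r(1+Cr)}+\frac{c(1-f_0)^2}{\delta^2}+\frac{ch^2}\delta .
\]
On the other hand $2\pi-Cs\le f_0|\Theta|/|d|+2\pi(1-f_0)+Ch$. By Cauchy--Schwarz,
\[
(2\pi-Cs)^2\le\nu_r\Big(\frac{2\pi r(1+Cr)}{d^2}+C\delta\Big)\le\nu_r\,(2\pi s+Cs^2+C\delta).
\]
Hence $\nu_r\ge\Lambda'(s)$. If $r<\delta^2$, the same bound follows from $\nu_r\ge c/r$.

For a disc, $\Theta=2\pi d$ and the circle has length $2\pi r$. The same argument gives $\nu_r\ge\pi/(\sigma(s)+C\delta^2)$. It remains to note that
\[
\frac{\pi\sigma'(s)}{\sigma(s)+C\delta^2}=\frac{\pi(2s+\delta)}{s^2+s\delta+C\delta^2}\ge\frac{2\pi}{s+2C\delta}\ge\Lambda'(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{balls}]
\emph{Step 1: merging.} Given two scales $(\sigma,s)$ with $\sigma/s$ small, call $r/\sigma$ the \emph{size} of a disc of radius $r$, and $r/s$ the size of a half-disc of radius $r$. We use three operations.
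\begin{itemize}
\item Two intersecting discs, or two intersecting half-discs, are replaced by one of the same kind which contains them and whose radius is the sum of their radii.
\item A disc of radius $r$ which meets $\partial G$ is replaced by a half-disc of radius $rs/\sigma$ containing its part in $\oG$.
\item A disc of radius $r$ which meets a half-disc of radius $R$ is absorbed into the concentric half-disc of radius $R+rs/\sigma$.
\end{itemize}
After finitely many operations, any finite family becomes a family of disjoint cells. The size of each is the sum of the sizes it has absorbed. This is valid as long as $s$ times the total size is less than a constant depending on $G$.

\emph{Step 2: the initial cells.} We have $\int|\nabla f|(1-f^2)\le C\delta^2N$ and $|\{f<\frac34\}|\le C\delta^4N$. By the coarea formula and the trace inequality in $BV(G)$, there is a regular value $\tau\in(\frac12,\frac34)$ such that the boundary of $\{f<\tau\}$ in $\R^2$ has length at most $C\delta^2N$. This length bounds the sum of the diameters of the components. So the compact set $\{f\le\frac12\}$ is covered by finitely many open discs, centered in $\oG$, of total radius at most $C\delta^2N$. Similarly, $\{|u-g|>\frac14\}\subset\partial G$ has length at most $32\delta N$, and finitely many of its arcs cover the rest of $S$. We take them as the flat sides of half-discs.

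For the scales $(\delta^2,\delta)$, the total size of these sets is at most $C_2N$, with $C_2=C_2(G)$. Place at the center of each a point mass equal to its size divided by $2C_2$. The resulting measure $\mu$ satisfies
\begin{equation}\label{total}
(\nu+\mu)(\oG)\le\cE_\delta(u).
\end{equation}
Now merge with the scales $(\delta^2,\delta)$, which is allowed since $\delta N$ is small. Fix $C_1\ge4\pi C_2$ as in Lemma~\ref{slice}. Write $|B|_s$ for the size of $B$ at the scales $(\sigma(s),s)$. Since $\Lambda(s)\le2\pi s/(C_1\delta)$, each of the resulting cells satisfies $\mu(B)\ge|B|_s\Lambda(s)$ for all $s>0$.

\emph{Step 3: growth.} For all sufficiently small $s$ we therefore have disjoint cells, containing $S$ in their relative interiors, with
\begin{equation}\label{invariant}
|B|_s\ge|d(B)|,\qquad(\nu+\mu)(B)\ge|B|_s\,\Lambda(s).
\end{equation}
Let $s$ increase. A cell with $|B|_s>|d(B)|$ is left unchanged, and $|B|_s\Lambda(s)$ does not increase. A cell with $|B|_s=|d(B)|$ is enlarged concentrically so as to keep this equality, and Lemma~\ref{slice} preserves \eqref{invariant}. When two cells touch, or a disc touches $\partial G$, we merge with the scales $(\sigma(s),s)$. This also preserves \eqref{invariant}, because sizes and degrees add. It happens only finitely often.

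By \eqref{total} and \eqref{invariant}, for small $\delta$ and $s\le s_0$,
\[
s\sum_B|B|_s\le\frac{s\,\cE_\delta(u)}{\Lambda(s)}\le\frac{s_0\,\cE_\delta(u)}{\Lambda(s_0)}\le(D+1)s_0 .
\]
So the radii remain small, and the construction continues up to $s_0$.

\emph{Step 4: conclusion.} Since $D/(1-\eta)<D+1$, for $s\ge\delta^\eta$ we have
\[
\sum_B|d(B)|\le\sum_B|B|_s\le\cE_\delta(u)/\Lambda(s)<D+1 .
\]
As the degrees sum to $D$, none is negative. Let $U_s$ be the union of the cells of positive degree. These sets increase with $s$ and have the stated form. Finally $(\nu+\mu)(U_s)\ge D\Lambda(s)$, and \eqref{outside} follows from \eqref{total}.
\end{proof}

\section{The core of a boundary vortex}

Let $B^+=\{z=x+iy:\ |z|<1,\ y>0\}$. Let $M(\eps,\delta)$ be the minimum of
\[
\int_{B^+}\Big(\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2}\Big)+\frac1{2\delta}\int_{-1}^1|u(x,0)-1|^2\,dx
\]
among maps equal to $e^{2i\theta}$ on the semicircle.

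\begin{proposition}\label{core}
There are $S^1$-valued competitors $v_\delta$, with $|\nabla v_\delta|\le C/|z|$, whose energy is $\cB(1/\delta)+o(1)$ as $\delta\to0$. If $\delta\to0$ and $\eps/\delta^2\to0$, then $M(\eps,\delta)=\cB(1/\delta)+o(1)$.
\end{proposition}

\begin{proof}
We use the classical device of calibrating by a field of extremals, here the translates of the Peierls--Nabarro profile. For real $\varphi\in H^1(B^+)$ put
\[
X=\frac{(\cos\varphi-1,\ \sin\varphi)}{y+\delta},\qquad Z=\frac{(\sin\varphi-\varphi,\ 1-\cos\varphi)}{y+\delta}.
\]
Then $\dive Z=X\cdot\nabla\varphi-\frac12|X|^2$. If $\varphi=2\theta$ on the semicircle, the divergence theorem gives
\begin{equation}\label{calib}
\int_{B^+}\Big(X\cdot\nabla\varphi-\frac12|X|^2\Big)+\frac1\delta\int_{-1}^1(1-\cos\varphi)\,dx
=\int_0^\pi\frac{2\sin\theta-2\theta\cos\theta}{\sin\theta+\delta}\,d\theta=\cB(1/\delta)+o(1).
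\end{equation}
For the last step, integrate the second term by parts and use $\int_0^\pi\ln\sin\theta\,d\theta=-\pi\ln2$.

The energy of $e^{i\varphi}$ exceeds the left side of \eqref{calib} by $\frac12\int|\nabla\varphi-X|^2$. The function $\varphi_\delta=2\arg(z+i\delta)$ solves $\nabla\varphi=X$. Take $\varphi=\varphi_\delta+\zeta(|z|)(2\theta-\varphi_\delta)$, where $\zeta$ is smooth, $\zeta=0$ on $[0,\frac12]$ and $\zeta(1)=1$. Then $|\nabla\varphi-X|\le C\delta/(y+\delta)$, which tends to $0$ in $L^2$. So $v_\delta=e^{i\varphi}$ has the required properties.

For the lower bound, enclose $B^+$ in a smooth bounded convex subdomain of the upper half-plane whose boundary contains $[-2,2]$. On its boundary $g=e^{2i\theta}$ is smooth and of degree one. Extending competitors by $e^{2i\theta}$ and applying \eqref{rough}, we find $M(\delta^2,\delta)\ge2\pi\ln\frac1\delta-C$. Together with the upper bound, this shows that the nonincreasing function $M(\cdot,\delta)$ varies by at most a constant on $(0,\delta^2]$.

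A minimizer $u$ for $M(\eps',\delta)$ is a competitor for $M(2\eps',\delta)$, so
\[
\frac34\int_{B^+}\frac{(1-|u|^2)^2}{4\eps'^2}\le M(\eps',\delta)-M(2\eps',\delta).
\]
The number of dyadic scales between $\eps$ and $\delta^2$ tends to infinity. We may therefore choose $\eps'\in[\eps,\delta^2/2]$ such that the right side tends to $0$.

We have $|u|\le1$. The even reflection of $u$ has fixed Lipschitz values on the unit circle, and in the unit disc it solves
\[
-\Delta u=\eps'^{-2}(1-|u|^2)u-\partial_y\big(\delta^{-1}(u(x,0)-1)\operatorname{sign}y\big).
\]
Since $\eps'\le\delta$, the estimates of \cite[Theorems 8.24 and 8.29]{GT} show that $u$ is uniformly H\"older continuous on the scale $\eps'$. As its potential energy tends to $0$, it follows that $f_0:=\min|u|\to1$.

Write $u=fe^{i\varphi}$, with $\varphi=2\theta$ on the semicircle, and define $X$ with $\delta/f_0$ in place of $\delta$. We have
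\[
\frac12|\nabla u|^2\ge X\cdot\nabla\varphi-\frac{|X|^2}{2f^2},\qquad\frac12|u-1|^2\ge f_0(1-\cos\varphi).
\]
By \eqref{calib},
\[
M(\eps,\delta)\ge M(\eps',\delta)\ge\cB(f_0/\delta)-o(1)-C\int_{B^+}\frac{1-f^2}{(y+\delta)^2}.
\]
By Cauchy--Schwarz the last integral is at most $C\eps'\delta^{-3/2}\le C\delta^{1/2}$.
\end{proof}

\begin{lemma}\label{upper}
Let $v\in\cA(a)$ and $J=\#(a\cap\partial G)$. As $\eps\to0$ and $\lambda\to\infty$,
\[
\min E_{\eps,\lambda}\le(D-J)\,\cI(\eps)+J\,\cB(\lambda)+W_{p,q}(v)+o(1).
\]
\end{lemma}

\begin{proof}
We may assume $W_{p,q}(v)<\infty$. Points have zero capacity, so by \eqref{Wsplit} we may also assume that each $\psi_k$ vanishes in $\omega_r(a_k)$ for small $r$. Let $\bar p$ and $\bar q$ be the suprema of $p|dx/dz|^2$ and $q|dx/dz|$ in $\omega_r(a_k)$.

If $a_k\in G$, replace $v$ in $\omega_r(a_k)$ by the Ginzburg--Landau minimizer with parameter $\eps/\sqrt{\bar p}$ and boundary value $e^{i\theta}$. Its energy is at most $\cI(\eps)+\pi\ln(r\sqrt{\bar p})+o(1)$.

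If $a_k\in\partial G$, replace $v$ by $e^{i\chi}v_\delta(z/r)$ with $\delta=1/(r\lambda\bar q)$. Its energy is at most $\cB(\lambda)+2\pi\ln(r\bar q)+Cr+o(1)$.

Now let $r\to0$ and use \eqref{Wsplit}.
\end{proof}

\section{Counting and locating the vortices}

The matching lower bound is needed only at the critical rate.

\begin{proposition}\label{liminf}
Let $\eps_n\to0$ and $\lambda_n^2\eps_n\to K^2\in(0,\infty)$. Suppose $|u_n|\le1$ and $E_{\eps_n,\lambda_n}(u_n)\le\pi D\ln\frac1{\eps_n}+C$. Then there are $D$ distinct points $a\subset\oG$ and $v\in\cA(a)$ such that, along a subsequence, $u_n\rightharpoonup v$ in $H^1_{loc}(\oG\setminus a)$. With $J=\#(a\cap\partial G)$, for every compact $A\subset\oG\setminus a$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\Big(E_{\eps_n,\lambda_n}(u_n)-(D-J)\cI(\eps_n)-J\cB(\lambda_n)-\frac12\int_A|\nabla u_n-\nabla v|^2\Big)\ge W_{p,q}(v).
\end{equation}
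\end{proposition}

\begin{proof}
It suffices to treat bounded weights. Indeed, $a$ is the singular set of the limit $v$, so we may apply the result to $\min(p,L)$ and $\min(q,L)$ and let $L\to\infty$. By density we may then assume that the $u_n$ are smooth.

\emph{Step 1: compactness.} The weights are bounded below, so $E_{\eps_n,\lambda_n}\ge\cE_\delta$ with $\delta=C\sqrt{\eps_n}$. Proposition~\ref{balls} gives
\begin{equation}\label{out2}
\nu(\oG\setminus U_s)\le2\pi D\ln\frac1s+C,\qquad\delta^\eta\le s\le s_0 .
\end{equation}
Since $|U_s|\le Cs^2$, H\"older's inequality bounds the integral of $|\nabla u_n|^{3/2}$ over $U_{2s}\setminus U_s$ by $Cs^{1/2}|\ln s|^{3/4}$. It bounds the integral over $U_{\delta^\eta}$ by $C\delta^{\eta/2}|\ln\delta|^{3/4}$. Summing over dyadic $s$,
\begin{equation}\label{W32}
\|\nabla u_n\|_{L^{3/2}(G)}\le C .
\end{equation}

Along a subsequence the centers of the cells of $U_{\delta^\eta}$ converge. Let $a_1,\dots,a_l$, with $l\le D$, be the distinct limits. For small fixed $s$ and large $n$, the set $U_s$ lies in
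\[
V_s=\bigcup_k\omega_{Cs^{2/m_k}}(a_k).
\]
By \eqref{out2}, a subsequence converges weakly in $H^1_{loc}(\oG\setminus a)$ to a map $v$ with $|v|=1$ and with $v=g$ on $\partial G$. Since $\nu\ge\frac12|j(u_n)|^2dx$, $j(u_n)\rightharpoonup j(v)$ and $|j(v)|=|\nabla v|$, we obtain
\[
\frac12\int_{G\setminus V_s}|\nabla v|^2\le2\pi D\ln\frac1s+C .
\]

Near $a_k$ write $v=e^{i(m_kd_k\theta+\chi+\psi_k)}$, where $d_k\in\mathbb Z$, and $\psi_k$ is $H^1$ away from $a_k$ and vanishes on $\partial G$. Then $\sum d_k=D$. Expand the energy as in \eqref{Wsplit}, and control the terms involving $\chi$ by \eqref{W32}. For a fixed small $r_0$ this gives
\[
2\pi\sum_kd_k^2\,\ln\frac1s+\frac12\sum_k\int_{\omega_{r_0}(a_k)\setminus V_s}|\nabla\psi_k|^2\le2\pi D\ln\frac1s+C .
\]
Letting $s\to0$, we get $\sum d_k^2\le\sum d_k$, so $d_k\in\{0,1\}$. Since $l\le D$, we must have $l=D$ and $d_k=1$ for all $k$. The same inequality then gives $\nabla\psi_k\in L^2$. Thus $v\in\cA(a)$.

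\emph{Step 2: the cores.} Pass to a subsequence which realizes the lower limit in \eqref{lower}. Fix a point $a_k$, drop the index $k$, and put $\tilde u_n=e^{-i\chi}u_n$. By \eqref{W32}, the Dirichlet energies of $u_n$ and $\tilde u_n$ in $\omega_r$ differ by at most $Cr^{2/3}$.

Let $\tau>0$ be small. Since $\nabla\psi\in L^2$, the radii $r<\tau$ with $r\int_{|z|=r}|\nabla\psi|^2\le\tau$ have positive measure. By Fatou's lemma, for one such $r$ and a further subsequence,
\[
\int_{|z|=r}\Big(|\nabla\tilde u_n|^2+\frac{(1-|\tilde u_n|^2)^2}{\eps_n^2}\Big)+\lambda_n\sum_\pm|\tilde u_n(\pm r)-1|^2\le C_r .
\]
The sum is present only if $m=2$. On $|z|=r$ we may then write $\tilde u_n=f_ne^{i(m\theta+\phi_n)}$, where $f_n\to1$ and $\phi_n\to\phi:=\psi(r,\cdot)$ uniformly. Let $\bar\phi$ be the mean of $\phi$ if $m=1$, and let $\bar\phi=0$ if $m=2$. Put
\[
h_n=\eps_n+\|\phi_n-\phi\|_\infty,\qquad\zeta_n=\big(1-(|z|-r)/h_n\big)_+ .
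\]
Extend $\tilde u_n|_{\omega_r}$ to $r<|z|<2r$ by
\[
\big(1+\zeta_n(f_n-1)\big)\exp i\Big(m\theta+\bar\phi+\big(2-\tfrac{|z|}r\big)(\phi-\bar\phi)+\zeta_n(\phi_n-\phi)\Big).
\]
For fixed $r$, the layer $r<|z|<r+h_n$ carries energy $O(h_n)$, including the potential and boundary terms. Beyond this layer those two terms vanish. By Poincar\'e's inequality on the arc, the Dirichlet energy there is at most $\pi m\ln2+C\tau$. On $|z|=2r$ the extension equals $e^{i(m\theta+\bar\phi)}$.

Let $p_r$ and $q_r$ be the infima of $p|dx/dz|^2$ and $q|dx/dz|$ in $\omega_r$. If $m=1$, the definition of $\gamma$ shows that the energy of $u_n$ in $\omega_r$ is at least
\[
\cI(\eps_n)+\pi\ln r+\frac\pi2\ln p_r-C\tau-o(1).
\]
If $m=2$, the energy of $u_n$ in $\omega_r$ is at least
\[
M(\eps',\delta')-2\pi\ln2-C\tau^{2/3}-o(1),\qquad\eps'=\frac{\eps_n}{2r\sqrt{p_r}},\quad\delta'=\frac1{2r\lambda_nq_r}.
\]
Here $\delta'\to0$, and $\eps'/\delta'^2\to2rK^2q_r^2/\sqrt{p_r}\le C\tau$. So Proposition~\ref{core} applies with an error $o_\tau(1)$ which tends to $0$ with $\tau$. The energy in $\omega_r$ is therefore at least
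\[
\cB(\lambda_n)+2\pi\ln r+2\pi\ln q_r-o_\tau(1)-o(1).
\]

Do this for each $k$ in turn. On $G'=G\setminus\bigcup\omega_{r_k}(a_k)$, weak convergence gives
\[
\int_{G'}|\nabla u_n|^2=\int_{G'}|\nabla v|^2+\int_{G'}|\nabla u_n-\nabla v|^2+o(1).
\]
Adding these estimates, letting $\tau\to0$ and using \eqref{Wsplit}, we obtain \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly $w_J<\infty$. Lemma~\ref{upper} with $\lambda=\eps^{-1/2}$, combined with \eqref{rough}, shows that $w_J>-\infty$. The same lemma gives the inequality $\le$ in (a). It remains to prove the reverse inequality and (b) along sequences with $\kappa(\eps_n,\lambda_n)\to\kappa$.

Suppose $0<\kappa<\infty$. The upper bound reads
\begin{equation}\label{almost}
E_{\eps_n,\lambda_n}(u_n)\le D\,\cI(\eps_n)+\min_{J'}\big(w_{J'}+\pi J'\ln\kappa\big)+o(1).
\end{equation}
Proposition~\ref{liminf} gives a limit $u_*\in\cA(a)$ with
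\[
W_{p,q}(u_*)+\pi J\ln\kappa+\limsup_{n\to\infty}\frac12\int_A|\nabla u_n-\nabla u_*|^2\le\min_{J'}\big(w_{J'}+\pi J'\ln\kappa\big).
\]
In particular $W_{p,q}(u_*)<\infty$, so no vortex lies on $\partial\Omega_1$ or at infinity. Hence $W_{p,q}(u_*)\ge w_J$, and equality holds throughout. This proves (a), the strong convergence, and the minimality of $J$ and $u_*$. Comparison with $u_*e^{i\psi}$, $\psi\in C_c^\infty$, shows that $u_*$ is harmonic. We have used only \eqref{almost} and $|u_n|\le1$.

Suppose $\kappa=\infty$. Fix $\kappa'>\kappa_+$ and choose $\lambda_n'\le\lambda_n$ with $\kappa(\eps_n,\lambda_n')=\kappa'$. Then
\[
E_{\eps_n,\lambda_n'}(u_n)\le E_{\eps_n,\lambda_n}(u_n)\le D\,\cI(\eps_n)+w_0+o(1).
\]
This is \eqref{almost} for $(\eps_n,\lambda_n')$, and $J'=0$ is the only minimizing index. The previous argument gives (a) and the same conclusions, with $J=0$.

Suppose $\kappa=0$. Fix $\kappa'\in(0,\kappa_-)$ and choose $\eps_n'\ge\eps_n$ with $\kappa(\eps_n',\lambda_n)=\kappa'$. Then $\eps_n'\to0$, and
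\[
E_{\eps_n',\lambda_n}(u_n)\le E_{\eps_n,\lambda_n}(u_n)\le D\,\cB(\lambda_n)+w_D+o(1).
\]
We conclude in the same way, with $J=D$.

Now let $J\ge1$, so that $\kappa<\infty$ and $\lambda_n\eps_n\to0$. The right side of \eqref{lower} does not change if $p$ is replaced by a smaller continuous weight which equals $p/2$ near $a\cap\Gamma$ and $p$ at the interior vortices. Hence the potential energy of $u_n$ near $a\cap\Gamma$ tends to $0$. In the chart $z$, the reflection argument of Proposition~\ref{core} then shows that $|u_n|\to1$ uniformly near these points.

Finally, (c) follows from (b), since $w_J+\pi J\ln\kappa$, $0\le J\le D$, are affine functions of $\ln\kappa$ with increasing slopes.
\end{proof}

\section{Renormalized energies}

Let $G$ be the unit disc, with complex variable $z$. For points $a_1,\dots,a_D\in\oG$ put
\[
F(a)=\prod_{i\ne j}|a_i-a_j|\,|1-\bar a_ia_j|\prod_{|a_j|<1}(1-|a_j|^2).
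\]

\begin{lemma}\label{formula}
Let $g=\prod_{k=1}^D\frac{z-c_k}{1-\bar c_kz}$ with $|c_k|<1$. Then
\[
\min_{\cA(a)}W=-\pi\ln F(a)+4\pi\sum_{j,k}\ln|1-\bar c_ka_j|-2\pi\sum_{k,l}\ln|1-\bar c_kc_l| .
\]
\end{lemma}

\begin{proof}
Let $V=\prod_j(z-a_j)(1-\bar a_jz)\prod_k(1-\bar c_kz)^{-2}$. On the unit circle $(z-a_j)(1-\bar a_jz)=z|z-a_j|^2$, so $v=V/|V|$ belongs to $\cA(a)$. Every element of $\cA(a)$ is $ve^{i\psi}$ with $\psi\in H_0^1(G)$, and $W(ve^{i\psi})=W(v)+\frac12\int|\nabla\psi|^2$. This identity holds for $\psi\in C_c^\infty$ because $j(v)=\nabla^\perp\Phi$ with $\Phi=\ln|V|$, and in general by continuity.

To compute $W(v)$, apply Green's formula to $\frac12\int|\nabla\Phi|^2$. On the unit circle $\partial_r\Phi=\partial_\theta\arg g$ is the sum of the Poisson kernels at the points $c_k$. The circle therefore contributes
\[
2\pi\sum_{j,k}\ln|1-\bar a_jc_k|-2\pi\sum_{k,l}\ln|1-\bar c_lc_k| .
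\]
Near $a_j$ we have $V\sim V_j\,(z-a_j)^{m_j}$, and $G\cap\partial B_\rho(a_j)$ contributes $-\pi(m_j\ln\rho+\ln|V_j|)+o(1)$. Finally $\prod_j|V_j|=F(a)\prod_{j,k}|1-\bar c_ka_j|^{-2}$.
\end{proof}

\paragraph{The droplet and the disc.}
Take $c_k=0$, and let $\beta=1$ for the droplet and $\beta=0$ for the disc, so that $b=D-1+2\beta$. For the droplet the vortices lie at $1/\bar a_j$, and the weights are $p=|z|^{-4}$ and $q=1$. With $t_j=|a_j|^2$, Lemma~\ref{formula} gives
\[
F_J:=e^{-w_J/\pi}=\max\Big\{F(a)\prod_jt_j^\beta:\ \#(a\cap\Gamma)=J\Big\},
\]
and so
\begin{equation}\label{kpm}
\kappa_-=\min_{J<D}(F_D/F_J)^{1/(D-J)},\qquad\kappa_+=\max_{J>0}(F_J/F_0)^{1/J}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{droplet}]
If $D=1$, then $F_1=1$ and $F_0=\max t^\beta(1-t)$, which gives (1) and (2). Let $D\ge2$.

\emph{Step 1: the pure phases.} Let $P(t)=1+t+\dots+t^{D-1}$. We use two inequalities of Han and Majumdar \cite{HM}, valid for $|a_j|<1$ and $\tau>0$:
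\begin{equation}\label{HMineq}
\prod_{i\ne j}|a_i-a_j|\le\tau^{D(D-1)/2}\prod_jP(t_j/\tau),\qquad\prod_{i\ne j}|1-\bar a_ia_j|\le\prod_jP(t_j).
\end{equation}
The first is Hadamard's inequality for the Vandermonde matrix of the points $a_j/\sqrt\tau$. The second is Oppenheim's inequality for the Cauchy matrix $[(1-a_i\bar a_j)^{-1}]$, written as the entrywise product of $[P(a_i\bar a_j)]$ and $[(1-a_i^D\bar a_j^D)^{-1}]$. By continuity both hold on the closed disc.

Put
\[
\varphi(t)=t^{b/2}(1-t^D),\qquad H(t)=\frac{P(t)}{D\,t^{(D-1)/2}}=H(1/t).
\]
Multiplying the inequalities \eqref{HMineq}, we obtain for a configuration with $J$ points on $\Gamma$
\begin{equation}\label{master}
F(a)\prod_jt_j^\beta\le\big(D^2H(\tau)\big)^J\prod_{t_j<1}D\,H(t_j/\tau)\,\varphi(t_j).
\end{equation}

The maximum of $\varphi$ is attained at $t_*=(b/(b+2D))^{1/D}$, and $\kappa_c=D/\varphi(t_*)$. The function $H(t/t_*)\varphi(t)$ is also critical at $t_*$. It is a multiple of the polynomial $t^\beta(1-t^D)P(t/t_*)$, whose derivative has one change of sign in its coefficients. By Descartes' rule $t_*$ is its only positive critical point, and hence its only maximum point.

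Taking $\tau=t_*$ for $J=0$ and $\tau=1$ for $J=D$, we find
\[
F_0=(D\varphi(t_*))^D,\qquad F_D=D^{2D},\qquad F_D/F_0=\kappa_c^D,
\]
since the regular polygons of radii $\sqrt{t_*}$ and $1$ attain the bounds. Conversely, equality forces $t_j=\tau$ for all $j$, and orthogonality of the rows in Hadamard's inequality. The latter says that $P(a_i\bar a_j/\tau)=0$ for $i\ne j$, so the points form a regular polygon. This proves (1).

\emph{Step 2: coexistence.} Start from the optimal interior polygon, of radius $e^{-y}$, and move $J$ of its vertices radially onto $\Gamma$, where $0<J<D$. Two points of moduli $e^{-y_1}$, $e^{-y_2}$ and angular separation $\vartheta$ contribute to $F$ the factor
\[
T(y_1,y_2)=4e^{-2(y_1+y_2)}\big(\cosh(y_1-y_2)-\cos\vartheta\big)\big(\cosh(y_1+y_2)-\cos\vartheta\big).
\]
With $\xi=1-\cos\vartheta\in(0,2]$ and $h=\cosh y-1>0$,
\[
\frac{T(0,y)^2}{T(0,0)\,T(y,y)}=\frac{(\xi+h)^4}{\xi^3(\xi+4h+2h^2)}>1,
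\]
because $6\xi^2h^2>2\xi^3h^2$. So replacing every factor $T(y_i,y_j)$ by $\sqrt{T(y_i,y_i)T(y_j,y_j)}$ strictly decreases the product. After this replacement, rotational symmetry shows that each interior point contributes $F_0^{1/D}$ and each boundary point contributes $F_D^{1/D}$. Therefore
\[
F_J>F_0^{1-J/D}F_D^{J/D},\qquad0<J<D .
\]
By \eqref{kpm}, $\kappa_-<\kappa_c<\kappa_+$.

\emph{Step 3: the width of the window.} Write $t^D=e^{-2Y}$. Then
\[
H(t)=\frac{\sinh Y}{D\sinh(Y/D)}\le\frac{\sinh Y}Y .
\]
From \eqref{master} with $\tau=t_*$ we get $F_J\le F_0(\kappa_cH(t_*))^J$, so $\kappa_+\le\kappa_cH(t_*)$. At $t_*$ we have $e^{2Y}=1+2D/b$, which is at most $3$ for the droplet and at most $5$ for the disc. This gives $H(t_*)<1.06$ and $H(t_*)<1.12$ respectively.

Let $\hat t\in(0,1)$ maximize $H\varphi$. From \eqref{master} with $\tau=1$ we get
\[
\kappa_-\ge\frac D{H(\hat t)\varphi(\hat t)}\ge\frac{\kappa_c}{H(\hat t)} .
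\]
The critical point equation at $\hat t$ is
\[
\frac4{e^{2Y}-1}=\frac1D\Big(\coth\frac YD+2\beta-1\Big).
\]
For the droplet the right side exceeds $1/Y$, so $Y<0.63$ and $H(\hat t)<1.07$. For the disc it equals $2/(D(e^{2Y/D}-1))\ge1/(e^Y-1)$, so $Y\le\ln3$ and $H(\hat t)<1.215$. This proves (3).

\emph{Step 4: degree two.} By rotation, $F_1$ is the maximum of $|1-z|^4(1-|z|^2)|z|^{2\beta}$ over the disc. It is attained only at $z=-r$, where $r$ maximizes $(1+r)^5(1-r)r^{2\beta}$. For $\beta=0$ we find $r=\frac23$ and $F_1=5^5/3^6$. For $\beta=1$ we find $4r^2-2r-1=0$, so $1/r=\sqrt5-1$ and $F_1=(5+\sqrt5)^5/2^{13}$. By Step 2, $\kappa_-=F_2/F_1=16/F_1$ and $\kappa_+=F_1/F_0=\kappa_c^2/\kappa_-$. This proves (4).
\end{proof}

\paragraph{Data with $D$ transitions.}
Finally we show that every value of $J$ can occur.

\begin{proposition}\label{stairs}
Consider Problem I in the unit disc, with $g$ as in Lemma~\ref{formula} and $c_k=(1-\ell_k)e^{2\pi ik/D}$, where $0<\ell_1\le\dots\le\ell_D\le\frac12$. There is $C_D$ such that, if $\ell_{k+1}\ge C_D\ell_k$ for all $k$, then each $J\in\{0,\dots,D\}$ is the number of boundary vortices on a nonempty open interval of values of $\kappa$. The transition from $J=k$ to $J=k-1$ takes place at a value with $C_D^{-1}\le\kappa\ell_k\le C_D$.
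\end{proposition}

\begin{proof}
All implicit constants depend only on $D$. We claim that
\begin{equation}\label{wells}
\max_{\#(a\cap\Gamma)=J}\ F(a)\prod_{j,k}|1-\bar c_ka_j|^{-4}\ \asymp\ \prod_{k=1}^D\ell_k^{-3}\prod_{k=1}^J\ell_k^{-1}.
\end{equation}
Put $\zeta_k=e^{2\pi ik/D}$. On the closed disc, $|1-\bar c_kz|\asymp\ell_k+|z-\zeta_k|$. The lower bound follows by taking $a_k=\zeta_k$ for $k\le J$ and $a_k=c_k$ for $k>J$.

For the upper bound let $\rho_j=\min_k|1-\bar c_ka_j|$, and assign $a_j$ to a group $k$ for which this minimum is attained. Then $\prod_k|1-\bar c_ka_j|\asymp\rho_j$ and $1-|a_j|^2\lesssim\rho_j$. Within a group,
\[
|a_i-a_j|\le|1-\bar a_ia_j|\lesssim\rho_i+\rho_j .
\]
In each nonempty group choose a leader with the least $\rho_j$. For any other member $a_j$, its pair factor with the leader is $\lesssim\rho_j^4$, which cancels $\rho_j^{-4}$. The leader of group $k$ contributes $\lesssim\ell_k^{-3}$ if it is interior, and $\lesssim\ell_k^{-4}$ if it lies on $\Gamma$. All remaining factors are bounded, and at most $J$ leaders lie on $\Gamma$. This proves \eqref{wells}.

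By Lemma~\ref{formula}, $w_k-w_{k-1}=\pi\ln\ell_k+O(1)$. If the ratios $\ell_{k+1}/\ell_k$ are large, $w_J$ is therefore strictly convex in $J$. The assertion follows from Theorem~\ref{main}(b).
\end{proof}

\end{document}
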